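\documentclass[prb,preprint]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Wave packet propagation through caustics and the accuracy of the imaging theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the \emph{imaging theorem}, a wave packet released from a microscopic volume is detected as if it were an ensemble of classical particles leaving a point. The usual derivation fails at caustics, where trajectories are focused. We prove the theorem for the position distribution, with an optimal error, in any number of dimensions and through caustics of every kind. Let $\eps$ be the ratio of the reduced de Broglie wavelength to the size of the apparatus. In analytic fields, a detector of relative resolution $\delta$ records the classical distribution up to a total error $O(\eps/\delta)$. The Wasserstein distance between the quantum and classical distributions is $O(\eps\ln(1/\eps))$, where the existing general estimates give $O(\sqrt\eps)$. We show that the logarithm is necessary by finding its coefficient at a fold caustic. In fields that are only smooth, the bounds hold with an arbitrarily small loss in the power of $\eps$.
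\end{abstract}

\maketitle

\section{Introduction}

In 1937 Kemble\cite{Kemble} observed that a free wave packet eventually takes the shape of its own momentum distribution, with position and momentum related by $x=pt/m$. Dollard\cite{Dollard} made rigorous use of this fact in scattering theory. Feagin and Briggs\cite{FB,BF} have presented it, under the name \emph{imaging theorem} (IT), as the reason why particle detectors can be designed with classical mechanics, and they extend it to external fields by means of the semiclassical propagator. Their result for the detection probability is
\begin{equation}
\label{oldIT}
|\Psi(x,t)|^2\approx\frac{dp}{dx}\,|\tilde\Psi(p,0)|^2,
\end{equation}
where $p$ is the initial momentum of the trajectory that reaches $x$ at time $t$.

The extension to external fields comes without an error estimate, and it meets a difficulty as soon as the fields focus. The trajectory density $dp/dx$ then diverges on caustics. Beyond a caustic several trajectories reach the same point and interfere, so that \eref{oldIT}, even when summed over trajectories, is wrong by a term as large as itself. It can hold only after averaging over a detector of finite resolution. One would like to know how fine that resolution may be and what error remains.

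Uniform approximations to the \emph{wave function} at a caustic are well developed.\cite{MF,Duistermaat,Berry} They replace the classical density by a diffraction integral, whose form depends on the type of caustic. Weak convergence to the classical density, without a rate, follows from the work of Lions and Paul,\cite{LP} and has also been derived by stationary phase.\cite{GRC} The best general rates known to us are those of Golse and Paul\cite{GP} and of Cotler and Hern\'andez,\cite{CH} who bound the Wasserstein distance between quantum and classical phase-space distributions by a multiple of $\sqrt\hbar$. Faster rates are known for mixed states with smooth Wigner functions,\cite{BPSS} but a microscopic source does not produce such a state. For a source of size $\sigma$ in an apparatus of size $L$, the $\sqrt\hbar$ estimates justify the IT on scales larger than $\sqrt{\sigma L}$. This is typically several micrometres, more than the detector channel considered by Feagin and Briggs.

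Here we show that in analytic fields the IT holds on every scale larger than $\sigma$ itself, whatever caustics are present. The distance $\sqrt{\sigma L}$ is replaced by $\sigma\ln(L/\sigma)$, which is optimal. The gain comes from using two features of the imaging problem that the phase-space estimates do not assume: the source is microscopic, and only position is measured.

In the next section we measure the error of the IT for a free gaussian, and then for any wave packet subject to linear forces. We go on to arbitrary fields and to \eref{main}, which is the main result of the paper. In section III we give the exact leading error at a fold caustic and apply the results to particle counting. The appendices contain the proofs for arbitrary fields.

\section{The moving wave packet and the error of the imaging theorem}

Let $x$ and $p$ have $d$ components, so that several fragments may be described together. We write $X(p)$ and $P(p)$ for the position and momentum at time $t$ of the classical trajectory that leaves $x=0$ with momentum $p$. With $a(p)\equiv\tilde\Psi(p,0)$, the IT compares the two distributions
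\begin{equation}
\rho(x)=|\Psi(x,t)|^2,\qquad \rho_c(x)=\int\delta\big(x-X(p)\big)\,|a(p)|^2\,dp .
\end{equation}
The second is the right side of \eref{oldIT} summed over trajectories, and remains a probability measure at caustics. The error of the IT for an observable $f(x)$ is
\begin{equation}
\Delta[f]=\int f(x)\,|\Psi(x,t)|^2\,dx-\int f\big(X(p)\big)\,|a(p)|^2\,dp .
\end{equation}
The supremum of $\Delta[f]$ over real $f$ with $|\nabla f|\le1$ is the Wasserstein distance $W$. It is the least mean distance through which detector hits must be moved to turn $\rho$ into $\rho_c$.

For the free one-dimensional (1D) gaussian $\Psi(x,0)\propto e^{-x^2/2\sigma^2}$, both distributions are centered gaussians. With $\tau=\hbar t/m\sigma^2$, their standard deviations are $\sigma\sqrt{(1+\tau^2)/2}$ and $\sigma\tau/\sqrt2$. The optimal observable is $f=|x|$, and
\begin{equation}
W=\frac{\sigma}{\sqrt\pi}\left(\sqrt{1+\tau^2}-\tau\right).
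\end{equation}
Thus the error never exceeds the size of the source.

\subsection{Propagation under linear forces}

This property is shared by every wave packet with finite second moments. For a quadratic hamiltonian the Heisenberg position operator is $\hat x(t)=M\hat x+M'\hat p+x_F$, where the matrix $MM'^T$ is symmetric. Hence the components of $Y_s=sM\hat x+M'\hat p+x_F$ commute for every $s$. Their joint distribution in the initial state $\Psi_0$ passes from $\rho_c$ at $s=0$ to $\rho$ at $s=1$. Since $[k\cdot M\hat x,k\cdot Y_s]$ is a number, $\partial_se^{ik\cdot Y_s}$ is $i/2$ times the anticommutator of $k\cdot M\hat x$ with $e^{ik\cdot Y_s}$. Fourier superposition gives
\begin{equation}
\frac{d}{ds}\langle f(Y_s)\rangle=\mathrm{Re}\sum_j\big\langle (M\hat x)_j\Psi_0\big|\partial_jf(Y_s)\Psi_0\big\rangle ,
\end{equation}
and the Schwarz inequality yields
\begin{equation}
\label{linear}
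W\le\big\langle|M\hat x|^2\big\rangle^{1/2}.
\end{equation}
For free motion $M=1$, and the right side is the rms size of the source. This elementary argument, in the spirit of the fluid description of optimal transport,\cite{BB} suggests what to expect in general.

\subsection{Propagation in arbitrary fields}

Let the fields vary on a length $L$ and let $\bar p$ be a typical momentum. We measure lengths in units of $L$, momenta in units of $\bar p$ and times in units of $mL/\bar p$. Then $\hbar$ is replaced everywhere by
\begin{equation}
\eps=\frac{\hbar}{\bar pL}\le\frac12 .
\end{equation}
The macroscopic limit is $\eps\to0$ with $a(p)$ and $t$ fixed, and the source has size of order $\eps$. We take
\begin{equation}
\hat H=\sum_{j=1}^d\frac{\big(\hat p_j-\mathcal A_j(x,t)\big)^2}{2m_j}+V(x,t).
\end{equation}
The potentials are real and smooth, $\mathcal A$ is linear in $x$, and each $x$ derivative of $V$ of order two or more is bounded on finite time intervals. We call the field \emph{analytic} if in addition $V$ is real analytic near the trajectories launched from the support of $a$. Electrostatic potentials in vacuum have this property. The amplitude $a$ is normalized, smooth and of compact support; other states are treated in section III. Nothing is assumed about the map $X(p)$.

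Let $f$ be any bounded observable that contains only wave numbers $|k|\le K$, where $K\ge1$. We prove in the appendices that in an analytic field
\begin{equation}
\label{main}
|\Delta[f]|\le C\,\eps K\,\sup|f| .
\end{equation}
In a smooth field we have instead, for every integer $N\ge2$,
\begin{equation}
\label{mainsmooth}
|\Delta[f]|\le C_N\,\eps^{1-1/N}K\,\sup|f| .
\end{equation}
Here and below, constants may depend on $\hat H$, $a$ and $t$, but not on $\eps$, $K$ or $f$.

\eref{main} is the \emph{uniform imaging theorem}. Its size can be understood as follows. Two trajectories that meet with momenta differing by $y$ produce fringes of wave number $|y|/\eps$, so $f$ responds only to pairs with $|y|\le\eps K$. One expects such pairs to start within about $\eps K$ of the momenta that form the caustic, a set of probability of order $\eps K$. The proof does not count pairs, since whole families of trajectories may meet. As in \eref{linear}, it follows a path of distributions from $\rho_c$ to $\rho$.

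To bound $W$, let $|\nabla f|\le1$ and $f(0)=0$. Let $\chi$ be a smooth compactly supported cutoff, equal to one near $X(\supp a)$. By \eref{tail} below, replacing $f$ by $g=\chi f$ changes $\Delta$ by $O(\eps)$. Let $g_j$ be the convolution of $g$ with $2^{jd}\omega(2^jx)$, where $\omega$ is a Schwartz function of unit integral with wave numbers $|k|\le1$. Then $\sup|g-g_j|\le C2^{-j}$, and we write
\begin{equation}
g=g_0+\sum_{j=1}^n(g_j-g_{j-1})+(g-g_n),\qquad n=\lceil\log_2(1/\eps)\rceil .
\end{equation}
The last term is $O(\eps)$, and by \eref{main} each of the others contributes $O(\eps)$ to $\Delta$. Therefore
\begin{equation}
\label{W}
W\le C\,\eps\ln(1/\eps).
\end{equation}
In a smooth field the same argument gives $W\le C_\nu\eps^\nu$ for every $\nu<1$.

\section{Further semiclassical consequences}

\subsection{Interference at a fold caustic}

The logarithm in \eref{W} is a real effect of interference. In 1D, suppose that $X'(p_0)=0$ and $X''(p_0)\ne0$, and that $a$ is supported sufficiently close to $p_0$. We show in appendix \ref{fold} that
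\begin{equation}
\label{foldlaw}
W=\frac{2}{3\pi}\,\frac{|a(p_0)|^2}{|P'(p_0)|}\;\eps\ln\frac1\eps+O(\eps).
\end{equation}
The coefficient is $2/3\pi$ times the classical density of final momenta at the fold. It is independent of the curvature $X''(p_0)$.

Folds occur, for example, for unit mass in $V=-\cos x$. Expansion of the equation of motion gives $X(p)=p\sin t+x_3(t)p^3+O(p^5)$, with $x_3(\pi)=\frac16\int_0^\pi\sin^4s\,ds=\pi/16$. For $t$ slightly larger than $\pi$, therefore, $X'$ has two simple zeros near $p=0$. Adding free coordinates gives an example in every dimension. Hence \eref{W} is optimal. So is \eref{main}, since a bound $o(\eps)K\sup|f|$ would imply $W=o(\eps\ln(1/\eps))$.

\subsection{Particle counting with finite resolution}

A detector of resolution $\delta\le1$ records the convolution of $\rho$ with a response $G_\delta(x)=\delta^{-d}G(x/\delta)$. We take for $G$ a gaussian or any other Schwartz function. It can be split into parts $G^{(j)}$, $j\ge0$, with wave numbers $|k|\le2^j$ and $\int|G^{(j)}|\le C4^{-j}$. We apply \eref{main}, with $K=2^j/\delta$, to the convolution of $G^{(j)}_\delta(-x)$ with an arbitrary function bounded by one. Summing over $j$ gives
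\begin{equation}
\label{counts}
\int\big|G_\delta*\rho-G_\delta*\rho_c\big|\,dx\le C\,\frac\eps\delta .
\end{equation}
The fraction of counts that the classical description misplaces is thus at most of the order of the wavelength divided by the resolution. This includes the counts that fall on caustics.

A change of $a$ by $\eta$ in norm changes each of $\rho$ and $\rho_c$ by at most $2\eta$ in total variation norm. If $V$ is analytic everywhere, it follows by approximation that the left side of \eref{counts} tends to zero for \emph{every} normalized $a$ whenever $\delta/\eps\to\infty$. By averaging, the same holds for mixed states. The condition on $\delta$ cannot be weakened. After half a period in a harmonic trap, $\rho_c$ is a point mass and $\rho$ is the mirror image of the source. For gaussian $G$ the left side is then a strictly positive function of $\delta/\eps$ alone.

To illustrate the scales, we take the parameters of Feagin and Briggs:\cite{FB} an electron with $\hbar/\bar p\approx0.17$~nm, a flight path $L=30$~cm and a channel of width $1~\mu$m. Then $\eps\approx5.6\times10^{-10}$. In an anharmonic extraction field, the earlier estimates involve the length $L\sqrt\eps\approx7~\mu$m and say nothing about such a channel. The length in \eref{W} is $L\eps\ln(1/\eps)\approx4$~nm, and the ratio in \eref{counts} is about $2\times10^{-4}$. These figures omit the field-dependent constants, which we have not evaluated. Our results concern positions at a fixed time, and they do not cover singular forces such as an unscreened Coulomb attraction to the source.

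\appendix

\section{Reduction to integrals in momentum space}
\label{reduce}

We normalize $\sup|f|\le1$ and write $f(x)=\int\hat f(k)e^{ik\cdot x}dk$. We may assume that $\hat f$ is smooth. Indeed, one can multiply $f$ by $\omega(\eta x)$, where $\omega$ is a band-limited Schwartz function with $|\omega|\le\omega(0)=1$, and let $\eta\to0$. This at most doubles $K$. Since $|\Delta[f]|\le2$, we may also assume that $\eps K$ is less than any fixed constant.

The points $(X(p),P(p))$ form an embedded Lagrangian manifold. For the Jacobian matrices this means that $X'^TP'$ is symmetric and that $X'^TX'+P'^TP'$ is positive definite. The latter matrix equals $(P'-iX')^\dagger(P'-iX')$, so the polynomial $\det(P'-cX')$ in $c$ is not identically zero. At a given momentum, therefore, all but finitely many real $c$ make
\begin{equation}
q(p)=P(p)-cX(p)
\end{equation}
a diffeomorphism on a small ball $U$. The form $X\cdot dq$ is closed, so $X=\nabla S(q)$ on $q(U)$. The function $S$ is smooth, and it is analytic if the field is.

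We use Maslov's theorem\cite{MF,Duistermaat} in the following form. If $a$ is smooth and compactly supported in $U$, then up to an error $O(\eps)$ in $L^2$ norm,
\begin{equation}
\label{maslov}
\Psi(x,t)=e^{i\gamma+ic|x|^2/2\eps}\,u_b(x),\qquad
u_b(x)=(2\pi\eps)^{-d/2}\int b(q)\,e^{i[x\cdot q-S(q)]/\eps}\,dq .
\end{equation}
Here $b(q(p))=a(p)\,|\det q'(p)|^{-1/2}$, and the real phase $\gamma$ is independent of $x$ and of $a$. For $c=0$ this is Maslov's canonical operator in a momentum chart. Its residual in the Schr\"odinger equation is $O(\eps^2)$, and unitarity of the propagator\cite{Yajima} gives the stated error. The case $c\ne0$ follows by propagating for a further unit time with the hamiltonian $c|x|^2/2$.

For any real function $S$ and any $s>0$ we define
\begin{equation}
\label{I}
I_s[A]=\iint\hat f(k)\,A(q,sk)\,e^{i\Phi(q,sk)/s}\,dq\,dk,\qquad
\Phi(q,y)=S(q+y/2)-S(q-y/2).
\end{equation}
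For smooth $S$ and $A$, the limit as $s\to0$ is the classical average $I_0[A]=\int f(\nabla S(q))A(q,0)\,dq$. If $u_b$ is formed with $s$ in place of $\eps$, Plancherel's theorem gives
\begin{equation}
\label{product}
I_s[A]=\int f\,u_{b_1}u_{b_2}^*\,dx,\qquad |I_s[A]|\le\|b_1\|\,\|b_2\|,
\end{equation}
whenever $A(q,y)=b_1(q-y/2)\,b_2^*(q+y/2)$.

A general amplitude must be cut into pieces, and their interference controlled. For any two points $p,p'$ of $\supp a$ we can choose one $c$ that serves for balls $U\ni p$ and $U'\ni p'$. If $p=p'$ we take $U=U'$. If $p\ne p'$, then $q(p)=q(p')$ for at most one $c$, so we can arrange that $q(U)$ and $q(U')$ are a positive distance apart. Finitely many products $U\times U'$ cover $\supp a\times\supp a$. A sufficiently fine partition of unity then gives a finite sum $a=\sum a_j$ in which each $\supp a_j\times\supp a_l$ lies in one of these products.

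We insert \eref{maslov} in each term $\int f\Psi_j\Psi_l^*\,dx$, at a cost $O(\eps)$. The factors containing $c$ cancel. If $q(U)$ and $q(U')$ are more than $\eps K$ apart, the result vanishes by \eref{product}. So does the classical term $\int f(X)a_ja_l^*\,dp$. If $U=U'$, the quantum and classical terms are $I_\eps[A]$ and $I_0[A]$, with $A=b_j(q-y/2)b_l^*(q+y/2)$. As only $|y|\le\eps K$ enters, we may multiply $A$ by a fixed cutoff in $q$, supported in $q(U)$. Thus \eref{main} follows if we show that, for analytic $S$,
\begin{equation}
\label{core}
\big|I_\eps[A]-I_0[A]\big|\le Ch,\qquad h\equiv\eps K\le1,
\end{equation}
for every smooth $A$ whose $q$ support is compact in the domain of $S$. Away from that support $S$ may be extended arbitrarily.

We also need a bound on the tails. Where $\chi\ne1$ the phase in \eref{maslov} is not stationary, and integration by parts gives $\|(1-\chi)\Psi\|=O(\eps)$. The forces grow at most linearly, so the Heisenberg equations and Gronwall's inequality bound $\langle\hat x^2+\hat p^2\rangle$ uniformly in $\eps$. By the Schwarz inequality,
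\begin{equation}
\label{tail}
\int(1+|x|)\,|1-\chi|\,\rho\,dx=O(\eps).
\end{equation}

\section{Trajectory bundles of regular shape}
\label{bundles}

We cannot invert the Hessian $J=S''$, which may even be singular everywhere. We work instead in regions where all its minors are nearly constant.

Let $\Omega$ be a compact neighborhood of the $q$ support of $A$. Fix $r_0\le1$ so that $\Omega$ contains the real $r_0$ neighborhood of that support, and $S$ is holomorphic on every complex ball of radius $r_0$ centered in $\Omega$. Call a complex ball \emph{regular} if every minor $Q$ of $J$ satisfies
\begin{equation}
\sup|Q|\le3\inf|Q|
\end{equation}
on it. Minors that vanish identically are allowed. Let $r(q)\le r_0$ be the largest radius of a regular open ball centered at $q\in\Omega$, or zero if there is none. A ball inside a regular ball is regular, so $|r(q)-r(q')|\le|q-q'|$.

\subsection{Measure of the irregular region}

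We first show that
\begin{equation}
\label{measure}
\mathrm{vol}\{q\in\Omega:\ r(q)\le\delta\}\le C\delta .
\end{equation}
We show also that, for polynomial $S$, a fixed ball $\Omega$ and $r_0=1$, the constant depends on the degree but not on the coefficients. It suffices to consider small $\delta$.

Let $Q$ be a minor that is not identically zero. In the polynomial case let $D$ be its degree. In the analytic case, compactness allows us to work near one point of $\Omega$, and we let $D$ be the order of vanishing of $Q$ there. Suppose that at $q$
\begin{equation}
\label{logder}
|\nabla g|\le|g|/\delta\quad\text{for all }g=\partial^\beta Q,\ |\beta|<D .
\end{equation}
Then $|\partial^\alpha Q(q)|\le|Q(q)|\delta^{-|\alpha|}$ for $|\alpha|\le D$. For $|z-q|\le c_0\delta$, with $c_0$ small, the Taylor terms of orders $1$ to $D$ add up to at most $|Q(q)|/4$. For a polynomial there is no remainder. In the analytic case some derivative of order $D$ is bounded away from zero, so $|Q(q)|\ge\delta^D/C$. The remainder $O((c_0\delta)^{D+1})$ is then also at most $|Q(q)|/4$. Hence $r(q)\ge c_0\delta$ if \eref{logder} holds for all minors.

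It remains to measure the set where \eref{logder} fails for one $g$. On a line parallel to a coordinate axis, with coordinate $\tau$, a polynomial $g$ either vanishes identically or has logarithmic derivative $\sum_l(\tau-\tau_l)^{-1}$, with a bounded number of roots $\tau_l$. For a nonzero analytic $g$ we choose $d$ independent directions on which its lowest Taylor term at the chosen point does not vanish. By the Weierstrass preparation theorem, $g$ is locally a nonvanishing function times a monic polynomial in the coordinate along any one of them. Its logarithmic derivative then has the same form, plus a bounded term. In both cases failure of \eref{logder} requires one of these $d$ logarithmic derivatives to exceed $1/(C\delta)$ in modulus. This confines $\tau$ to within $O(\delta)$ of a root. Integration over the lines gives a volume $O(\delta)$ and proves \eref{measure}.

\subsection{An identity for the phase}

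Consider a regular ball with center $q_0$ and radius $r$. The constants in this subsection depend only on $d$. Each minor vanishes everywhere or nowhere on the ball, so $J$ has constant rank $n$.

We order the rows and columns as in gaussian elimination with complete pivoting at $q_0$. That is, for $k\le n$ the leading $k\times k$ minor $Q_k$ has the largest modulus at $q_0$ among the $k\times k$ minors containing the first $k-1$ rows and columns. The reordered matrix factors as $T_-\Lambda T_+$,\cite{Gantmacher} where $\Lambda$ is diagonal with nonzero entries $Q_k/Q_{k-1}$, and $Q_0=1$. The matrices $T_\mp$ are lower and upper triangular with unit diagonal. Their other nonzero entries are ratios of the minors just mentioned to $Q_k$.

These entries are at most $1$ in modulus at $q_0$, and hence at most $9$ on the ball. Each nonzero entry of $\Lambda$ varies in modulus by a factor of at most $9$. It follows that
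\begin{equation}
J(z)=M_1(z)\,J(q_0)\,M_2(z),
\end{equation}
where $M_1$, $M_2$ and their inverses are holomorphic and bounded by $C$. Thus $\partial_jJ=(\partial_jM_1)M_1^{-1}J+JM_2^{-1}\partial_jM_2$. Averaging this equation with its transpose and using Cauchy's estimate, we obtain holomorphic matrices $R_j$ such that
\begin{equation}
\label{R}
\partial_jJ=JR_j+R_j^TJ,\qquad |R_j|\le C/r\quad\text{for }|z-q_0|<r/2 .
\end{equation}

Now let $|z-q_0|<r/4$ and $|y|<c_1r$, with $c_1\le1/2$ small, and put $g(\theta)=J(z+\theta y)\,y$ for $|\theta|\le1/2$. Dot products are bilinear. Since the third derivatives of $S$ are symmetric, \eref{R} gives
\begin{equation}
\frac{dg_j}{d\theta}=y\cdot(\partial_jJ)\,y=2\,(R_jy)\cdot g .
\end{equation}
This is a closed linear equation for $g$. Its solution is $g(\theta)=E(\theta)g(0)$, where $E$ is holomorphic in $(z,y)$ and $|E-1|\le C|y|/r\le1/2$. With all $\theta$ integrals taken from $-1/2$ to $1/2$, we have $\Phi=\int y\cdot\nabla S(z+\theta y)\,d\theta$, and therefore
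\begin{equation}
\nabla_z\Phi=\int g\,d\theta,\qquad y\cdot\nabla_y\Phi-\Phi=\int\theta\,y\cdot g\,d\theta .
\end{equation}
Eliminating $g(0)$ gives the required identity,
\begin{equation}
\label{v}
y\cdot\nabla_y\Phi-\Phi=v\cdot\nabla_z\Phi,\qquad
v^T=y^T\Big[\int\theta\,(E-1)\,d\theta\Big]\Big[\int E\,d\theta\Big]^{-1}.
\end{equation}
The vector $v(z,y)$ is holomorphic and obeys $|v|\le C|y|^2/r$, however large, small or singular $J$ may be.

\section{IT without the stationary phase approximation}
\label{proof}

We first extend the bound in \eref{product} to an arbitrary smooth amplitude $B(q,y)$, whose $q$ support is compact and has volume $|B|$. With $h_s=sK$, and with $\partial$ acting on both $q$ and $y$, we claim that for every real $S$
\begin{equation}
\label{schur}
|I_s[B]|\le C_d\,|B|\max_{|\alpha|\le2d+1}\ \sup_{q,\ |y|\le2h_s}\big|(h_s\partial)^\alpha B\big| .
\end{equation}
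To see this, cut $B$ off smoothly between $|y|=h_s$ and $2h_s$, which leaves $I_s$ unchanged. Split it into pieces $B_n$ by a partition of unity in $q$ on a grid of spacing $h_s$. On each piece the variables $q\pm y/2$ lie in a ball of radius $Ch_s$. Fourier inversion in these $2d$ variables writes $B_n$ as a superposition of products of two plane waves, each restricted to that ball. By \eref{product}, $|I_s[B_n]|\le Ch_s^d\int|\hat B_n|$. Integration by parts gives
\begin{equation}
\int|\hat B_n|\le Ch_s^{-2d}\sum_{|\alpha|\le2d+1}\iint\big|(h_s\partial)^\alpha B_n\big|\,dq\,dy ,
\end{equation}
and the sum over $n$ yields \eref{schur}.

\subsection{Analytic fields}

Since $r$ is Lipschitz, there is a Whitney partition of unity\cite{Hormander} $\{\chi_m\}$ on the part of the $q$ support of $A$ where $r>0$. Each $\chi_m$ is supported within $r_m/16$ of a point $q_m$, where $r_m=r(q_m)$. These balls have bounded overlap, and $|\partial^\alpha\chi_m|\le C_\alpha r_m^{-|\alpha|}$. Call $m$ \emph{good} if $r_m>3h/c_1$, and let $\chi_*$ be the sum of the good $\chi_m$.

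The amplitude $(1-\chi_*)A$ is supported where $r\le6h/c_1$, a set of volume $O(h)$ by \eref{measure}. Its scaled derivatives $(h\partial)^\alpha$ are bounded. Hence it contributes $O(h)$ to $I_\eps$, by \eref{schur}, and evidently also to $I_0$.

For a good piece $A_m=\chi_mA$ we differentiate \eref{I} with respect to $s$. We have $s\,\partial_s[\Phi(q,sk)/s]=(y\cdot\nabla_y\Phi-\Phi)/s$ at $y=sk$. By \eref{v} this change of phase is equivalent to a displacement of $q$, as in Moser's deformation method.\cite{Moser} One integration by parts removes the large factor $1/s$ and gives the exact relation
\begin{equation}
\label{deform}
s\frac{d}{ds}I_s[A_m]=I_s\big[\,y\cdot\nabla_yA_m-\nabla_q\cdot(vA_m)\big],\qquad0<s\le\eps .
\end{equation}
For $|y|\le2h_s$, Cauchy's estimates give $|\partial_q^\alpha\partial_y^\beta v|\le Ch_s^{2-|\beta|}r_m^{-1-|\alpha|}$ on the support of $\chi_m$. The amplitude on the right of \eref{deform} and its scaled derivatives are therefore $O(h_s+h_s^2/r_m^2)$. We apply \eref{schur} and integrate with $ds/s$ from $0$ to $\eps$ to find
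\begin{equation}
\big|I_\eps[A_m]-I_0[A_m]\big|\le Cr_m^d\left(h+\frac{h^2}{r_m^2}\right).
\end{equation}
The sum over good $m$ is at most $Ch+Ch^2\int_{r>h}r^{-2}dq$. By \eref{measure}, the region $2^jh<r\le2^{j+1}h$ contributes at most $C2^{-j}/h$ to the integral. The sum is thus $O(h)$, which proves \eref{core} and \eref{main}.

If $S$ is a polynomial and the $q$ support lies in a fixed ball, the constant obtained in \eref{core} is independent of the coefficients of $S$. It depends only on $d$, the degree, and bounds on the derivatives of $A$ up to order $2d+2$ for $|y|\le2$.

\subsection{Smooth fields}

Let $\ell=\eps^{1/N}$. We may assume $h\le\ell$, since otherwise \eref{mainsmooth} is trivial. Extend $S$ from a neighborhood of the support to a smooth function of compact support. Split $A$ into $O(\ell^{-d})$ pieces $A_n$ on a grid of spacing $\ell$ with centers $q_n$. On each piece write $S=S_n+Z_n$, where $S_n$ is the Taylor polynomial of degree $N-1$ at $q_n$. Within a distance $C\ell$ of $q_n$ we have $|\partial^\alpha Z_n|/\eps\le C_\alpha\ell^{-|\alpha|}$ for every $\alpha$.

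We keep $S_n$ in the phase and use the amplitude
\begin{equation}
A_n(q,y)\,\exp\big\{i[Z_n(q+y/2)-Z_n(q-y/2)]/\eps\big\}.
\end{equation}
In the variables $q'=(q-q_n)/\ell$ and $y'=y/\ell$ it has uniformly bounded derivatives for $|y'|\le2$. The integral becomes $\ell^d$ times one of the form \eref{I}, with $s=\eps/\ell$ and the polynomial $S_n(q_n+\ell q')/\ell$. By the uniform version of \eref{core}, it differs from $\int f(\nabla S_n)A_n(q,0)\,dq$ by at most $C\ell^dh/\ell$.

Bernstein's inequality gives $|\nabla f|\le CK$. Replacing $\nabla S_n$ by $\nabla S$ therefore costs a further $C\ell^dK\ell^{N-1}=C\ell^dh/\ell$. The sum over $n$ is $O(h/\ell)$, and appendix \ref{reduce} then gives \eref{mainsmooth}.

\section{Error of the IT at a fold}
\label{fold}

At a fold $P'(p_0)\ne0$, so we can take $c=0$ and $q_0=P(p_0)$. After a translation and possibly a reflection of $x$, we have $S'(q)=\kappa(q-q_0)^2+\cdots$ with $\kappa>0$. The uniform Airy expansion\cite{CFU} of \eref{maslov} states that, up to a phase factor and an $L^2$ error $O(\eps)$,
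\begin{equation}
\Psi=\eps^{-1/6}A_0(x)\Ai(-w)+\eps^{1/6}A_1(x)\Ai'(-w),\qquad w=\eps^{-2/3}\zeta(x).
\end{equation}
The functions $A_0$, $A_1$ and $\zeta$ are smooth and independent of $\eps$, with $\zeta(0)=0$ and $\zeta'(0)=\kappa^{-1/3}$. By \eref{tail} we may work on a bounded interval on which $\zeta$ is a coordinate and which contains the supports of $A_0$ and $A_1$. Up to an $L^1$ error $O(\eps)$, then,
\begin{equation}
\label{airy}
\rho\,dx=\big[\eps^{-1/3}\alpha_0\Ai^2+\alpha_1\Ai\Ai'+\eps^{1/3}\alpha_2(\Ai')^2\big]\,d\zeta ,
\end{equation}
where the $\alpha_j(\zeta)$ are smooth and the Airy functions are evaluated at $-w$.

Let $w_+^\mu$ denote $w^\mu$ for $w>0$ and zero otherwise, and define
\begin{equation}
F(w)=w\Ai(-w)^2+\Ai'(-w)^2-w_+^{1/2}/\pi .
\end{equation}
The Airy equation gives
\begin{equation}
\Ai^2=\frac{w_+^{-1/2}}{2\pi}+F',\qquad (\Ai')^2=\frac{w_+^{1/2}}{2\pi}+F-wF' .
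\end{equation}
The standard asymptotic series show that $F$ decays exponentially as $w\to-\infty$, while
\begin{equation}
\label{F}
F(w)=-\frac{\cos(\frac43w^{3/2})}{4\pi w}+O(w^{-5/2}),\qquad w\to+\infty .
\end{equation}
In particular $F$ and $F-wF'$ have bounded primitives. The primitive of $\Ai\Ai'$ in $w$ is $-\Ai^2/2$, which is $O(|w|^{-1/2})$.

We subtract from \eref{airy} the measure $(\alpha_0\zeta_+^{-1/2}+\alpha_2\zeta_+^{1/2})\,d\zeta/2\pi$ and integrate up to $\zeta$. Integration by parts with these primitives gives the cumulative difference
\begin{equation}
\label{cdf}
\eps^{1/3}\alpha_0(\zeta)F(w)+O\big(\eps|\zeta|^{-1/2}\big).
\end{equation}
This tends to zero in the mean, so by \eref{mainsmooth} the subtracted measure is $\rho_c$. Near the fold the two branches $q-q_0\approx\pm\kappa^{-1/3}\zeta^{1/2}$ carry the classical probability $|b(q_0)|^2\kappa^{-1/3}\zeta^{-1/2}d\zeta$. Hence $\alpha_0(0)=2\pi\kappa^{-1/3}|b(q_0)|^2$.

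In 1D, $W$ is the integral over $x$ of the modulus of the cumulative difference. Since $|F|\le C/|w|$, replacing $\alpha_0\,dx/d\zeta$ by its value at $\zeta=0$ costs $O(\eps)$. Thus
\begin{equation}
W=2\pi|b(q_0)|^2\,\eps\int_{-\infty}^{\eps^{-2/3}}|F(w)|\,dw+O(\eps).
\end{equation}
The mean of $|\cos|$ is $2/\pi$, so by \eref{F} the integral is $\ln(1/\eps)/(3\pi^2)+O(1)$. With $|b(q_0)|^2=|a(p_0)|^2/|P'(p_0)|$ we obtain \eref{foldlaw}.

\end{document}
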